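\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
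\newcommand{\bo}{\mathbf{o}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{The Gap to the Cut-Set Bound in a\\ Parallel MIMO Relay Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a half-duplex Rayleigh fading network in which $K$ relays, with $N$ antennas and power $P_r$ each, connect two terminals with $M\le N$ antennas. Oveis Gharan, Bayesteh, and Khandani showed that amplify and forward relaying comes within $O(1/\log K)$ of the uplink cut-set bound, and that the gap vanishes if $P_r=\omega(\log^9(K)/K)$. We prove that the gap of the best amplify and forward scheme is $\Theta\big((KP_r)^{-d/(d+1)}\big)$, where $d=N-M+1$, and that this order is attained with local channel knowledge. We then prove converses for arbitrary relay operations. For $M=1$, they show that the gap of the capacity itself has the same order. When the relay power is constrained only on average over the fading, they show that the capacity is $\Theta(1/(KP_r))$ below the cut-set bound for all $N>M$. For all $N\ge M$, the capacity approaches the cut-set bound if and only if $P_r=\omega(1/K)$.
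\end{abstract}

\section{Introduction}

\subsection{Motivation}

A large group of relays can serve as one distributed receive array. If the relays were wired to the receiver, the network would support the capacity $C_u$ of the uplink channel, from the transmitter to all the relays together. Since they share a noisy wireless downlink instead, some rate is lost. This paper asks how large the loss is, and how much relay power is needed to make it vanish. The cut-set bound $C_u$ is the benchmark, so a lower bound on the loss requires a converse that improves on it.

\subsection{History}

The Gaussian parallel relay network goes back to Schein and Gallager \cite{schein}. Gastpar and Vetterli \cite{gastpar} showed that Amplify and Forward (AF) relaying is asymptotically optimal in large single antenna networks. For the MIMO fading network, B\"olcskei \emph{et al.} \cite{bnop} found the capacity up to $O(1)$. Oveis Gharan, Bayesteh, and Khandani \cite{obk} reduced this to $O(1/\log K)$ with their Incremental Cooperative Beamforming Scheme (ICBS), which silences the relays with ill-conditioned downlinks. They also showed that a relay power of $\omega(\log^9(K)/K)$ suffices for a vanishing gap. We know of no later improvement of these two estimates.

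Several later works are related. Niesen and Diggavi \cite{niesen} approximate the capacity of the scalar diamond network up to a gap that does not vanish. In a scalar network without fading, the AF rate of Agnihotri, Jaggi, and Chen \cite{agnihotri} stays a constant below the broadcast cut when the total relay power is bounded. In single antenna over-the-air computation, Liu \emph{et al.} \cite{aircomp} show that the best linear policy has a mean squared error that decays as $1/\sqrt K$. Their tradeoff between weak links and receiver noise also governs our problem.

On the converse side, Wu, Barnes, and \"Ozg\"ur \cite{wbo} proved that a Gaussian relay with a finite-rate link to the receiver cannot attain the broadcast cut. Related bounds were obtained by reverse hypercontractivity \cite{liuozgur}, by optimal transport \cite{bwo}, and by single-letter methods \cite{egn}. Two relays with separate noiseless links are treated in \cite{wops} and \cite{gll}. These bounds concern one or two relays, and do not describe the gap for many relays on a shared fading downlink.

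\subsection{Contributions and Relation to Previous Works}

Let $\rho=KP_r$ be the total relay power and let $d=N-M+1$. Our results hold uniformly when $\rho$ exceeds a constant and $P_r$ does not exceed the transmitter's power.

\begin{enumerate}
\item In the model of \cite{obk}, the best AF rate is $C_u-\Theta(\rho^{-d/(d+1)})$ (Theorem \ref{thm:af}). At fixed relay power, this replaces the gap $O(1/\log K)$ by $K^{-1/2}$ for $N=M$, and by a higher power of $1/K$ for $N>M$. No linear scheme has a better order.
\item In the same model, every scheme, linear or not, has a gap of at least a constant times $\rho^{-1+1/(M(d+1))}$ (Theorem \ref{thm:short}). For $M=1$, this matches the first result.
\item If the relays may code across fading blocks under an average power constraint, the capacity is $C_u-\Theta(1/\rho)$ for all $N>M$ (Theorem \ref{thm:long}).
\item In both models, the gap vanishes if and only if $\rho\to\infty$ (Corollary \ref{cor:power}).
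\end{enumerate}

Our scheme is a small modification of ICBS. Silencing relays by a threshold is the idea of \cite{obk}, and matched filtering followed by zero forcing is a known relay operation (see, e.g., \cite{wang}). The gain in rate comes from a different threshold and a sharper analysis.

The general converses follow \cite{wbo,bwo} in comparing a relay's observation with an independent observation at the receiver, and they use the transportation inequality of Bai, Wu, and \"Ozg\"ur \cite{bwo}. Our addition is a reduction of the many-relay network to that inequality. We reveal the observations of most relays to the receiver, divide the receiver noise among the others, and add up their residual uncertainties with the entropy power inequality.

Section II gives the model and Section III the scheme. Section IV contains the analysis. Section V compares the bounds and states what remains open, and Section VI concludes.

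\subsection{Notation}

Logarithms are natural. The superscripts $^H$ and $^\dag$ denote the conjugate transpose and the pseudo inverse. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\preceq$ for the positive semidefinite order. The letter $c$ denotes a positive constant that may change between occurrences. All constants, including those in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $M$, $N$, and the transmitter's power $P$.

\section{System Model}

The network is that of \cite{bnop,obk}. There is no direct link, and the time is divided equally between the uplink and the downlink. The $N\times M$ uplink matrices $\bH_k$ and the $M\times N$ downlink matrices $\bG_k$ have i.i.d. $\mathcal{CN}(0,1)$ entries. They are constant within a fading block and independent across blocks.

A scheme of length $L$ uses each hop $L$ times. A bar denotes the block diagonal matrix formed from the $L$ symbol times; for example, $\bar\bH_k=\mathrm{diag}(\bH_k(1),\dots,\bH_k(L))$. With the $L$ symbols stacked into vectors,
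\begin{equation}
\br_k=\bar\bH_k\bx+\bn_k,\qquad \bt_k=\varphi_k(\br_k),\qquad \by=\sum_{k=1}^K\bar\bG_k\bt_k+\bz ,
\end{equation}
where the noises $\bn_k$ and $\bz$ are independent and $\mathcal{CN}(\mathbf 0,\bI)$. Let $S$ be the collection of all the channel matrices. The law of $\bx$ and the measurable maps $\varphi_k$ may depend on $S$. In every fading block, and for every $S$, the transmitter's average power is at most $P$. The rate of the scheme is $\frac1{2L}I(\bx;\by|S)$. We consider two models for the relays.

\emph{Short-term model.} The $L$ symbols lie in one fading block, and $\E[\|\bt_k\|^2\,|\,S]\le LP_r$ for every $S$. This is the power constraint of \cite{obk}. The capacity $C$ is the supremum of the rates over all $L$ and all schemes. The supremum over linear maps $\bt_k=\bF_k\br_k$, with arbitrary $NL\times NL$ matrices $\bF_k$, is denoted by $R_{AF}$.

\emph{Long-term model.} The $L$ symbols may span any number of fading blocks. We only require $\E\|\bt_k\|^2\le LP_r$, where the average includes $S$. The supremum of the rates is denoted by $C_{LT}$.

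These are the usual multi-letter expressions for the ergodic capacity. Put $p=P/M$, $\bW_k=\bH_k^H\bH_k$, and $\bW=\sum_k\bW_k$. For a set $\cA$ of relays, put $\bW_\cA=\sum_{k\in\cA}\bW_k$. The cut-set bound gives
\begin{equation}
R_{AF}\le C\le C_{LT}\le C_u=\frac12\E\Big[\max_{\bQ\succeq0,\ \tr\bQ\le P}\log\det(\bI+\bW\bQ)\Big].
\end{equation}
Except in Corollary \ref{cor:power}, we assume throughout that
\begin{equation}\label{eq:range}
P_r\le P,\qquad \rho=KP_r\ge\rho_0,
\end{equation}
where $\rho_0$ is a sufficiently large constant. In particular, $K\ge\rho/P$ is large.

\section{Proposed Method}

\subsection{Local Incremental Beamforming Scheme (LIBS)}

Take $L=1$ and $\bx\sim\mathcal{CN}(\mathbf 0,p\bI)$. Relay $k$ computes
\begin{equation}
\beta_k=\E\big[\|\bG_k^\dag\bH_k^H\br_k\|^2\,\big|\,S\big]
=\tr\big[(\bG_k\bG_k^H)^{-1}(\bW_k+p\bW_k^2)\big].
\end{equation}
Given a threshold $\beta\in(0,\infty]$ and a gain $\alpha>0$, it sends $\bt_k=\alpha\bG_k^\dag\bH_k^H\br_k$ if $\beta_k\le\beta$, and is silent otherwise. Let $\bW_{\rm on}$ be the sum of $\bW_k$ over the active relays. Then $\by/\alpha$ equals $\bW_{\rm on}\bx$ plus Gaussian noise of covariance $\bW_{\rm on}+\alpha^{-2}\bI$. Hence the rate is
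\begin{equation}\label{eq:rate}
R_{LIBS}=\frac12\E\log\det(\bI+p\bPhi),\qquad
\bPhi=\bW_{\rm on}(\bW_{\rm on}+\alpha^{-2}\bI)^{-1}\bW_{\rm on}.
\end{equation}

\subsection{Choice of the Threshold}

The short-term constraint is met by $\alpha^2=P_r/\beta$. As Lemma \ref{lem:rate} will show, the silent relays then cost $O(\beta^{-d})$ in rate and the downlink noise costs $O(\beta/\rho)$. We balance the two by taking
\begin{equation}\label{eq:choice}
\beta=\rho^{1/(d+1)},\qquad \alpha^2=P_r/\beta .
\end{equation}

\subsection{A Note on CSI Assumption}

In ICBS, the transmitter computes the singular value decomposition of the whole uplink and sends each relay its block of the left singular matrix. The conjugate transpose of this block equals $\bH_k^H$ multiplied on the left by an invertible matrix common to all the relays. LIBS omits the common factor. As a result, relay $k$ needs only $\bH_k$ and $\bG_k$, the transmitter needs no channel state information (CSI), and the receiver needs only $\bW_{\rm on}$. All our converses allow full CSI at every node.

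\section{Asymptotic Analysis}

The proofs are ordered as follows. Lemma \ref{lem:tail} estimates the probability of a weak downlink, and Lemma \ref{lem:cut} evaluates the cut-set bound. Lemma \ref{lem:rate} bounds the loss of LIBS. Lemma \ref{lem:weak} shows that many relays are weak at the same time. Together they give Theorem \ref{thm:af}. Next, Lemma \ref{lem:bwo} quotes the transportation inequality, and Lemma \ref{lem:key} derives from it a converse for arbitrary relay maps. Theorems \ref{thm:short} and \ref{thm:long} apply this converse to the two models.

We use two standard facts about Wishart matrices \cite{tulino}. Let $\mathbf X$ be an $M\times l$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, where $l\ge M$. Let $\xi_i$ be the squared distance of its $i$th row from the span of the other rows. Then
\begin{align}
&[(\mathbf X\mathbf X^H)^{-1}]_{ii}=1/\xi_i,\qquad \xi_i\sim\mathrm{Gamma}(l-M+1,1),\label{eq:w1}\\
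&\E\log\det(\mathbf X\mathbf X^H)=M\log l+O(1/l).\label{eq:w2}
\end{align}

\begin{lemma}\label{lem:tail}
Let $\lambda_k=\lambda_{\min}(\bG_k\bG_k^H)$. Then $\Pb[\lambda_k\le\epsilon]\le c\epsilon^d$ for all $\epsilon>0$. Moreover, for $0<\epsilon\le1$,
\[
\Pb\big[\lambda_k\le\epsilon,\ \|\bG_k\|^2\le3MN\big]\ge c\epsilon^d .
\]
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

Define $C_0=\frac12\E\log\det(\bI+p\bW)$ and
\begin{equation}
\bOm=(\bW+p^{-1}\bI)^{-1},\qquad
\bPsi=p^{-1}\bW\bOm=p^{-1}\bI-p^{-2}\bOm,\qquad
\eta=P\big(\lambda_{\max}(\bPsi)-\lambda_{\min}(\bPsi)\big).
\end{equation}

\begin{lemma}\label{lem:cut}
For every $\bQ\succeq0$ with $\tr\bQ\le P$,
\begin{equation}\label{eq:eta}
\tr[(\bQ-p\bI)\bPsi]\le\eta,\qquad \log\det(\bI+\bW\bQ)\le\log\det(\bI+p\bW)+\eta .
\end{equation}
Furthermore, $\E\eta=O(K^{-3/2})$, $C_0\le C_u$, and
\begin{equation}\label{eq:cu}
C_u=\frac12\E\log\det(p\bW)+O(1/K)=\frac M2\log\frac{KNP}{M}+O(1/K).
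\end{equation}
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

\begin{lemma}\label{lem:rate}
Let $\delta=\E[\tr(\bW_1)\mathbf 1\{\beta_1>\beta\}]$. Then $\delta\le c\beta^{-d}$, and $\Pb[\beta_1>u]\le cu^{-d}$ for all $u>0$. If $\delta\le1/4$ and $\alpha^{-2}\le K/4$, then
\begin{equation}\label{eq:loss}
C_u-R_{LIBS}\le c\Big(\delta+\frac1{K\alpha^2}+\frac1K\Big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\beta_1\le w/\lambda_1$, where $w=\tr(\bW_1+p\bW_1^2)$ is independent of $\lambda_1$ and has finite moments of all orders. By Lemma \ref{lem:tail}, $\Pb[\beta_1>u\,|\,\bH_1]\le c(w/u)^d$. Averaging over $\bH_1$ gives the first two claims.

Next, $\E\bW_{\rm on}\succeq K(N-\delta)\bI\succeq\frac{3K}4\bI$. Define the event
\[
\mathcal E=\{\|\bW_{\rm on}-\E\bW_{\rm on}\|\le K/4\}.
\]
The matrix $\bW_{\rm on}$ is a sum of $K$ i.i.d. terms with bounded fourth moments. Hence $\E\|\bW_{\rm on}-\E\bW_{\rm on}\|^4=O(K^2)$, and $\Pb[\mathcal E^c]=O(K^{-2})$. From (\ref{eq:rate}),
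\begin{equation}\label{eq:sandwich}
\bW_{\rm on}-\alpha^{-2}\bI\preceq\bPhi\preceq\bW_{\rm on}\preceq\bW .
\end{equation}
In particular, $\bPhi\succeq\frac K4\bI$ on $\mathcal E$. Let $\Delta=\log\det(p\bW)-\log\det(\bI+p\bPhi)$. On $\mathcal E$,
\begin{align*}
\Delta\le\log\det\bW-\log\det\bPhi
&\stackrel{(a)}{\le}\tr[\bPhi^{-1}(\bW-\bPhi)]\\
&\stackrel{(b)}{\le}\frac4K\big(\tr(\bW-\bW_{\rm on})+M\alpha^{-2}\big).
\end{align*}
Here, $(a)$ is the concavity of $\log\det$, and $(b)$ uses (\ref{eq:sandwich}). Since $\E\tr(\bW-\bW_{\rm on})=K\delta$, we get
\[
\E[\Delta\mathbf 1_{\mathcal E}]\le4\delta+\frac{4M}{K\alpha^2}.
\]
On $\mathcal E^c$, we use $\Delta\le M\log K+p\tr(\bW)/K$. The second moment of $\tr(\bW)/K$ is bounded, so the Cauchy--Schwarz inequality gives $\E[\Delta\mathbf 1_{\mathcal E^c}]=O(1/K)$. Combining these bounds with (\ref{eq:cu}) proves (\ref{eq:loss}).
\end{proof}

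From now on, let $\epsilon=\rho^{-1/(d+1)}$ and $K'=\lfloor K/2\rfloor$. We call relay $k$ \emph{weak} if
\[
\lambda_k\le\epsilon,\qquad \|\bG_k\|^2\le3MN,\qquad \bW_k\succeq\bI .
\]
Such a relay receives well, but can hardly transmit in one direction.

\begin{lemma}\label{lem:weak}
There is an integer $m\ge1$ with
\begin{equation}\label{eq:m}
cK\epsilon^d\le m\le K\epsilon^d=\frac1{\epsilon P_r}
\end{equation}
for which the following event $\mathcal G$ has probability at least $1/2$: at least $m$ of the first $K'$ relays are weak, $\sum_{k>K'}\bW_k\succeq\frac K4\bI$, and $\bW\preceq2KN\bI$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tail} and the independence of $\bH_k$ and $\bG_k$, a relay is weak with probability at least $c_0\epsilon^d$, for a constant $c_0\in(0,1]$. The number of weak relays among the first $K'$ is therefore binomial, with mean at least $c_0K\epsilon^d/3$. By (\ref{eq:range}), $K\epsilon^d\ge\rho_0^{1/(d+1)}/P$, which is large. Take $m=\lfloor c_0K\epsilon^d/6\rfloor$. By Chebyshev's inequality, each of the three conditions fails with probability at most $1/6$ when $\rho_0$ is large enough. The equality in (\ref{eq:m}) follows from $\rho\epsilon^{d+1}=1$.
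\end{proof}

We can now find the order of the gap for AF relaying.

\begin{thm}\label{thm:af}
There are positive constants $c_1,c_2$ such that, under (\ref{eq:range}) and with the choice (\ref{eq:choice}),
\begin{equation}
c_1\rho^{-\frac d{d+1}}\le C_u-R_{AF}\le C_u-R_{LIBS}\le c_2\rho^{-\frac d{d+1}} .
\end{equation}
\end{thm}
\begin{proof}
With (\ref{eq:choice}), we have $\delta\le c\rho^{-d/(d+1)}$ and $1/(K\alpha^2)=\rho^{-d/(d+1)}$. Also, $1/K\le P/\rho$. Lemma \ref{lem:rate} gives the last inequality. The middle one holds because LIBS is linear.

For the first inequality, fix $S\in\mathcal G$ and a linear scheme of length $L$. Put $D=ML$. Let $\bar\bH$ stack the matrices $\bar\bH_k$, so that $\bar\bH^H\bar\bH=\bar\bW$. Define
\[
\bE=[\bar\bG_1\bF_1|\cdots|\bar\bG_K\bF_K],\qquad
\bA=\bar\bH^H\bE^H(\bE\bE^H+\bI)^{-1},\qquad
\bPhi_F=\bA\bE\bar\bH .
\]
The end-to-end channel has matrix $\bE\bar\bH$ and noise covariance $\bE\bE^H+\bI$. Hence $I(\bx;\by)\le\mathcal C(\bPhi_F)$, where
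\[
\mathcal C(\bPhi)=\max_{\bQ\succeq0,\ \tr\bQ\le LP}\log\det(\bI+\bPhi\bQ).
\]
Expanding the product shows that
\[
\bar\bW-\bPhi_F=(\bar\bH^H-\bA\bE)(\bar\bH^H-\bA\bE)^H+\bA\bA^H\succeq0,
\]
and therefore
\begin{equation}\label{eq:trace}
\tr(\bar\bW-\bPhi_F)=\sum_k\|\bar\bH_k^H-\bA\bar\bG_k\bF_k\|^2+\|\bA\|^2 .
\end{equation}

We claim that (\ref{eq:trace}) is at least $Lm/16$. This is clear if $\|\bA\|^2\ge Lm/16$, so suppose otherwise. By separating the large singular values, write $\bA=\bA_1+\bA_2$ with $\operatorname{rank}\bA_1\le L/2$ and $\|\bA_2\|_2^2\le2\|\bA\|^2/L\le m/8$.

For a weak relay $k$, choose a unit vector $\mathbf v$ with $\|\mathbf v^H\bG_k\|^2\le\epsilon$, and let $\bPi=\bI_L\otimes\mathbf v\mathbf v^H$. The relay amplifies its own noise, so the power constraint implies $\|\bF_k\|^2\le LP_r$. By (\ref{eq:m}),
\[
\|\bA_2\bPi\bar\bG_k\bF_k\|^2\le\frac m8\,\epsilon LP_r\le\frac L8 .
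\]
The rest of $\bA\bar\bG_k\bF_k$ is $\bA_1\bar\bG_k\bF_k+\bA_2(\bI-\bPi)\bar\bG_k\bF_k$, which has rank at most $D-L/2$. All $D$ singular values of $\bar\bH_k^H$ are at least one. By the Eckart--Young theorem, the distance of $\bar\bH_k^H$ from a matrix of that rank is at least $\sqrt{L/2}$. Thus
\[
\|\bar\bH_k^H-\bA\bar\bG_k\bF_k\|\ge\sqrt{L/2}-\sqrt{L/8}=\sqrt{L/8}.
\]
Summing the squares over $m$ weak relays proves the claim.

It remains to convert the claim into a rate loss. Let $\bPhi'=(\bar\bW+\bPhi_F)/2$, so that $\bPhi'\succeq\bPhi_F$ and $\bPhi'\succeq\frac K8\bI$. Let $\bQ'$ be the water-filling covariance for $\bPhi'$. The water level is at least $p$, so $\bQ'\succeq(p-8/K)\bI\succeq\frac p2\bI$. We have
\begin{align*}
\mathcal C(\bar\bW)-\mathcal C(\bPhi_F)
&\stackrel{(a)}{\ge}\log\det(\bQ'^{-1}+\bar\bW)-\log\det(\bQ'^{-1}+\bPhi')\\
&\stackrel{(b)}{\ge}\tr\big[(\bQ'^{-1}+\bar\bW)^{-1}(\bar\bW-\bPhi')\big]\\
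&\stackrel{(c)}{\ge}\frac{Lm}{32(2/p+2KN)}\ \ge\ cL\epsilon^d .
\end{align*}
Here, $(a)$ uses $\mathcal C(\bPhi_F)\le\mathcal C(\bPhi')$ and the feasibility of $\bQ'$, $(b)$ is the concavity of $\log\det$, and $(c)$ uses the claim and $\bW\preceq2KN\bI$.

Outside $\mathcal G$, we still have $I(\bx;\by)\le\mathcal C(\bar\bW)$. Since $\E\,\mathcal C(\bar\bW)=2LC_u$ and $\Pb[\mathcal G]\ge1/2$, averaging over $S$ gives $C_u-R_{AF}\ge c\epsilon^d=c\rho^{-d/(d+1)}$.
\end{proof}

We turn to arbitrary relay maps. For a random vector $\bzeta\in\mathbb C^D$, define the conditional entropy power
\[
\cN(\bzeta|U)=\frac1{\pi e}\exp\big(h(\bzeta|U)/D\big).
\]

\begin{lemma}[Bai, Wu, and \"Ozg\"ur \cite{bwo}]\label{lem:bwo}
Let $\bzeta\in\mathbb C^D$ have a finite second moment, a conditional density given $U$, and a finite entropy $h(\bzeta|U)$. Let $0<\kappa<1$. Consider the joint laws of $(\bzeta,U,\bg)$ that keep the law of $(\bzeta,U)$, make $\bg\sim\mathcal{CN}(\mathbf 0,\bI_D)$ independent of $U$, and satisfy $I(\bzeta;\bg|U)\le-D\log(1-\kappa^2)$. Over these laws,
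\[
\sup\ \re\E[\bzeta^H\bg]\ge\kappa D\sqrt{\cN(\bzeta|U)} .
\]
\end{lemma}

This is the conditional information constrained transportation inequality (Theorem 2.4 in the arXiv version of \cite{bwo}), applied to $\sqrt2\bzeta$ and $\sqrt2\bg$ in $\mathbb R^{2D}$.

The next lemma is the main step of the converses. It holds for a fixed $S$, and the channels may vary with the symbol time $i$.

\begin{lemma}\label{lem:key}
Fix $S$ with all $\bW_k(i)$ invertible, and a scheme of length $L$ whose relay outputs have finite second moments. Put $D=ML$. Partition the relays into nonempty sets $\cA$ and $\cB$. Let $\bQ_k(i)=\E[\bt_k(i)\bt_k(i)^H]$, and define
\begin{align}
J_k&=\sum_{i=1}^L\log\det\big(\bI+|\cA|\,\bG_k(i)\bQ_k(i)\bG_k(i)^H\big),\\
s&=\det(\bar\bW_\cB\bar\bOm^2)^{1/D}\sum_{k\in\cA}\det(\bar\bW_k)^{1/D}e^{-J_k/D}.\label{eq:s}
\end{align}
Then, for every $0<\kappa<1$,
\begin{equation}\label{eq:key}
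I(\bx;\by)\le\sum_{i=1}^L\big[\log\det(\bI+p\bW(i))+\eta(i)\big]-D\big[2\kappa\sqrt s+\log(1-\kappa^2)\big].
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a stronger receiver.} Write $\bz=\sum_{k\in\cA}\bz_k$ with independent $\bz_k\sim\mathcal{CN}(\mathbf 0,\bI/|\cA|)$. Define
\[
\bu_k=\bar\bG_k\bt_k+\bz_k\quad(k\in\cA),\qquad
\bo=\big((\bu_k)_{k\in\cA},(\br_k)_{k\in\cB}\big).
\]
The output $\by$ is a function of $\bo$, so $I(\bx;\by)\le I(\bx;\bo)$.

\emph{Step 2: a change of measure.} Let $\br$ collect all the relay observations. Let $f(\cdot|\bx)$ denote densities given $\bx$. Let $f_0(\cdot)$ denote densities when the input is $\mathcal{CN}(\mathbf 0,p\bI)$ and the relay maps are unchanged. Put $\ell=\log\big(f_0(\br)/f(\br|\bx)\big)$. The channel from $\br$ to $\bo$ is the same under both measures, so $f_0(\bo)/f(\bo|\bx)=\E[e^\ell|\bo,\bx]$. Hence
\begin{equation}\label{eq:com}
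I(\bx;\bo)\le\E\log\frac{f(\bo|\bx)}{f_0(\bo)}=-\E\log\E[e^\ell|\bo,\bx].
\end{equation}
Put $\bnu_k=\bar\bH_k^H\bn_k$, and let $\bnu$, $\bnu_\cA$, and $\bnu_\cB$ be the sums of these vectors over all the relays, over $\cA$, and over $\cB$. With $\bar\bH$ stacking the $\bar\bH_k$, we have $(\bI+p\bar\bH\bar\bH^H)^{-1}=\bI-\bar\bH\bar\bOm\bar\bH^H$. Substituting $\br=\bar\bH\bx+\bn$ in the two Gaussian densities gives
\begin{equation}\label{eq:ell}
\ell=-\log\det(\bI+p\bar\bW)-\bx^H\bar\bPsi\bx-\frac2p\re(\bx^H\bar\bOm\bnu)+\bnu^H\bar\bOm\bnu .
\end{equation}
Since $\E[\bnu^H\bar\bOm\bnu]=\tr(\bar\bW\bar\bOm)=p\tr\bar\bPsi$,
\begin{align}
-\E\ell&=\log\det(\bI+p\bar\bW)+\tr\big[(\E[\bx\bx^H]-p\bI)\bar\bPsi\big]\nonumber\\
&\le\sum_{i=1}^L\big[\log\det(\bI+p\bW(i))+\eta(i)\big].\label{eq:mean}
\end{align}
The inequality is (\ref{eq:eta}), applied in each fading block to the time average of $\E[\bx(i)\bx(i)^H]$.

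\emph{Step 3: a gain over Jensen's inequality.} Applying Jensen's inequality to (\ref{eq:com}) would give only (\ref{eq:mean}). To do better, define
\[
U=\big(\bx,(\bu_k)_{k\in\cA}\big),\qquad
\bg=\bar\bW_\cB^{-1/2}\bnu_\cB,\qquad
\bzeta=\bar\bW_\cB^{1/2}\bar\bOm\bnu_\cA .
\]
Then $\bg\sim\mathcal{CN}(\mathbf 0,\bI_D)$. The noises of the relays in $\cB$, and hence $\bg$, are independent of $(\bzeta,U)$. By (\ref{eq:ell}), there are quadratic polynomials $\ell_1,\ell_2$ such that
\begin{equation}\label{eq:split}
\ell=\ell_1(\bx,\bzeta)+\ell_2(\bx,\bg)+2\re(\bzeta^H\bg).
\end{equation}
Let $\mu_U$ be the conditional law of $\bzeta$ given $U$. Then
\[
\E[e^\ell|\bo,\bx]=Z(U,\bg),\qquad Z(U,\bg)=\int e^{\ell}\,\mu_U(d\bzeta).
\]
Step 4 below shows that $h(\bzeta|U)$ is finite, so Lemma \ref{lem:bwo} applies. Take any joint law allowed in that lemma, and mark it with a tilde. We have
\begin{align*}
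\E\log Z(U,\bg)
&\stackrel{(a)}{=}\tilde\E\log Z(U,\bg)\\
&\stackrel{(b)}{\ge}\tilde\E\,\ell-\tilde I(\bzeta;\bg|U)\\
&\stackrel{(c)}{\ge}\E\,\ell+2\re\tilde\E[\bzeta^H\bg]+D\log(1-\kappa^2).
\end{align*}
Here, $(a)$ holds because $(U,\bg)$ has the same law under both measures. Step $(b)$ is the Gibbs variational inequality
\[
\log\int e^\ell d\mu\ge\int\ell\,d\tilde\mu-D_{KL}(\tilde\mu\|\mu),
\]
with $\mu=\mu_U$ and $\tilde\mu$ the new law of $\bzeta$ given $(U,\bg)$. For $(c)$, the first two terms of (\ref{eq:split}) have the same means under both measures, and the third has mean zero under the original one. Taking the supremum and using Lemma \ref{lem:bwo}, we obtain
\begin{equation}\label{eq:gain}
\E\log Z(U,\bg)\ge\E\,\ell+D\big[2\kappa\sqrt{\cN(\bzeta|U)}+\log(1-\kappa^2)\big].
\end{equation}

\emph{Step 4: the residual uncertainty.} For $k\in\cA$,
\[
I(\bnu_k;\bu_k|\bx)\le h(\bu_k)-h(\bz_k)\le J_k ,
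\]
by the maximum entropy property of the Gaussian law. As $\bnu_k\sim\mathcal{CN}(\mathbf 0,\bar\bW_k)$ is independent of $\bx$, it has a conditional density given $(\bx,\bu_k)$, and
\[
\cN(\bnu_k|\bx,\bu_k)\ge\det(\bar\bW_k)^{1/D}e^{-J_k/D}.
\]
Given $\bx$, the pairs $(\bnu_k,\bu_k)$ are independent. So, given $U$, the vectors $\bnu_k$, $k\in\cA$, are independent, and the law of each depends only on $(\bx,\bu_k)$. Apply the entropy power inequality \cite{cover} for each value of $U$, take logarithms, and average using the convexity of $(a_k)\mapsto\log\sum_ke^{a_k}$. This gives
\[
\cN(\bnu_\cA|U)\ge\sum_{k\in\cA}\cN(\bnu_k|\bx,\bu_k).
\]
Finally, $\cN(\bzeta|U)=\det(\bar\bW_\cB\bar\bOm^2)^{1/D}\cN(\bnu_\cA|U)\ge s$. Together with (\ref{eq:com}), (\ref{eq:mean}), and (\ref{eq:gain}), this proves (\ref{eq:key}).
\end{proof}

In both applications we take $\kappa=\sqrt{s_0}/2$ for some $0<s_0\le1$. Since $\log(1-y)\ge-4y/3$ for $0\le y\le1/4$, this choice gives
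\begin{equation}\label{eq:kappa}
2\kappa\sqrt{s_0}+\log(1-\kappa^2)\ge\tfrac23s_0 .
\end{equation}

\begin{thm}\label{thm:short}
Under (\ref{eq:range}), the capacity in the short-term model satisfies
\begin{equation}
c_3\,\rho^{-1+\frac1{M(d+1)}}\le C_u-C\le c_2\,\rho^{-1+\frac1{d+1}}
\end{equation}
for a positive constant $c_3$.
\end{thm}
\begin{proof}
The upper bound follows from Theorem \ref{thm:af}. For the lower bound, fix any scheme and $S\in\mathcal G$. Let $\cA$ consist of $m$ weak relays among the first $K'$, and let $\cB$ be its complement. By the definition of $\mathcal G$,
\[
\det(\bar\bW_\cB\bar\bOm^2)^{1/D}\ge\frac{K/4}{(2KN+1/p)^2}\ge\frac cK .
\]
For $k\in\cA$, we have $\det(\bar\bW_k)\ge1$ and
\begin{align*}
J_k/L&\stackrel{(a)}{\le}\log\det(\bI+mP_r\bG_k\bG_k^H)\\
&\stackrel{(b)}{\le}\log(1+mP_r\epsilon)+(M-1)\log(1+3MNmP_r)\\
&\stackrel{(c)}{\le}\log2+(M-1)\log(4MN/\epsilon).
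\end{align*}
Here, $(a)$ uses the concavity of $\log\det$ and the fact that the time average of $\bQ_k(i)$ is $\preceq P_r\bI$. Step $(b)$ holds because the relay is weak, and $(c)$ uses (\ref{eq:m}).

Thus $e^{-J_k/D}\ge c\epsilon^{1-1/M}$. Substituting in (\ref{eq:s}) and using $m\ge cK\epsilon^d$, we find that
\[
s\ge s_0=c\,\epsilon^{d+1-1/M}=c\,\rho^{-1+\frac1{M(d+1)}},
\]
where we may take $c\le1$.

On $\mathcal G$, apply (\ref{eq:key}) and (\ref{eq:kappa}). Outside $\mathcal G$, apply the cut-set bound and (\ref{eq:eta}). Averaging over $S$ and dividing by $2L$ yields
\[
C\le C_0+\tfrac12\E\eta-\tfrac M6s_0 .
\]
By Lemma \ref{lem:cut}, $C_0\le C_u$ and $\E\eta=O(K^{-3/2})=O(\rho^{-3/2})$. The last quantity is negligible compared with $s_0$ when $\rho_0$ is large enough.
\end{proof}

\begin{corr}
For $M=1$ and every $N\ge1$, under (\ref{eq:range}),
\[
C=\frac12\log(KNP)-\Theta\big((KP_r)^{-N/(N+1)}\big),
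\]
and LIBS attains the order of the second term.
\end{corr}
\begin{proof}
For $M=1$, we have $d=N$, and the two exponents in Theorem \ref{thm:short} agree. The error $O(1/K)=O(1/\rho)$ in (\ref{eq:cu}) is of smaller order.
\end{proof}

With an average power constraint, a relay can spend more power when its downlink is weak. The next theorem shows that this reduces the gap to the order $1/\rho$ when $N>M$, and that no scheme can reduce it further.

\begin{thm}\label{thm:long}
There are positive constants $c_4,c_5$ such that, under (\ref{eq:range}),
\begin{equation}
\frac{c_4}{\rho}\le C_u-C_{LT}\le
\begin{cases}
c_5/\rho,& N>M,\\
c_5\log(\rho)/\rho,& N=M.
\end{cases}
\end{equation}
\end{thm}
\begin{proof}
For the upper bound, use LIBS with $\alpha^2=P_r/b$, where $b=\E[\beta_1\mathbf 1\{\beta_1\le\beta\}]$. This meets the long-term constraint and gives $1/(K\alpha^2)=b/\rho$. Recall from Lemma \ref{lem:rate} that $\Pb[\beta_1>u]\le cu^{-d}$. If $N>M$, then $d\ge2$, and $\beta=\infty$ gives $b\le c$ and $\delta=0$. If $N=M$, then $\beta=\rho$ gives $b\le c\log\rho$ and $\delta\le c/\rho$. In both cases, the bound follows from (\ref{eq:loss}).

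For the lower bound, fix any scheme, and apply Lemma \ref{lem:key} for each $S$ with $\cA=\{1,\dots,K'\}$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:logs}
\log s\ge\log K'+\frac1D\log\det(\bar\bW_\cB\bar\bOm^2)+\frac1{K'D}\sum_{k\in\cA}\big(\log\det\bar\bW_k-J_k\big).
\end{equation}
By (\ref{eq:w2}),
\[
\frac1D\E\log\det\bar\bW_\cB\ge\log K-c,\qquad \frac1D\E\log\det\bar\bW_k\ge-c .
\]
By the concavity of $\log\det$, $\frac1D\E\log\det\bar\bOm\ge-\log(KN+1/p)$. Moreover,
\begin{align*}
\frac{\E J_k}D&\le\frac1L\sum_{i=1}^L\E\log\big(1+K\|\bG_k(i)\|^2\tr\bQ_k(i)\big)\\
&\stackrel{(a)}{\le}\frac1L\sum_{i=1}^L\E\big[\log(1+\|\bG_k(i)\|^2)+\log(1+K\tr\bQ_k(i))\big]\\
&\stackrel{(b)}{\le}\log(1+MN)+\log(1+\rho).
\end{align*}
Here, $(a)$ uses $1+uv\le(1+u)(1+v)$, and $(b)$ uses Jensen's inequality and the long-term power constraint.

When these bounds are substituted in (\ref{eq:logs}), the terms in $\log K$ cancel, and $\E\log s\ge-\log\rho-c$. Hence
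\[
\E\sqrt s\ge\exp\big(\tfrac12\E\log s\big)\ge\sqrt{s_0},\qquad s_0=c/\rho\le1 .
\]
Average (\ref{eq:key}) over $S$ with the fixed value $\kappa=\sqrt{s_0}/2$, and use (\ref{eq:kappa}). We obtain
\[
C_{LT}\le C_0+\tfrac12\E\eta-\tfrac M3s_0 .
\]
As before, $C_0\le C_u$, and $\E\eta=O(\rho^{-3/2})$ is negligible compared with $s_0$.
\end{proof}

\begin{corr}\label{cor:power}
Let $N\ge M$ and $0<P_r(K)\le P$. Let $R$ be any one of $R_{AF}$, $C$, and $C_{LT}$. Then
\[
\lim_{K\to\infty}(C_u-R)=0\quad\Longleftrightarrow\quad\lim_{K\to\infty}KP_r(K)=\infty .
\]
\end{corr}
\begin{proof}
If $KP_r\to\infty$, the gap vanishes by Theorem \ref{thm:af}. Otherwise, $KP_r\le B$ for infinitely many $K$, where we may take $B\ge\rho_0$. Raising the relay power to $B/K$ cannot decrease $C_{LT}$, and $B/K\le P$ for large $K$. Theorem \ref{thm:long} then gives $C_u-R\ge c_4/B$ for infinitely many $K$.
\end{proof}

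\section{Comparison of the Bounds}

The table lists the orders of the gaps for $P_r=P$. In every row, the bound of \cite{obk} is $O(1/\log K)$.

\begin{center}
\begin{tabular}{c|c|c|c}
$(M,N)$ & $C_u-R_{AF}$ & $C_u-C$ & $C_u-C_{LT}$\\ \hline
$(1,1)$ & $K^{-1/2}$ & $K^{-1/2}$ & between $1/K$ and $\log(K)/K$\\
$(1,2)$ & $K^{-2/3}$ & $K^{-2/3}$ & $1/K$\\
$(2,2)$ & $K^{-1/2}$ & between $K^{-3/4}$ and $K^{-1/2}$ & between $1/K$ and $\log(K)/K$\\
$(2,4)$ & $K^{-3/4}$ & between $K^{-7/8}$ and $K^{-3/4}$ & $1/K$
\end{tabular}
\end{center}

Two questions are not settled here. In the short-term model with $M\ge2$, the exponents in Theorem \ref{thm:short} differ, so we have not excluded that nonlinear relaying improves on the AF exponent. The reason is that Step 1 of Lemma \ref{lem:key} gives each weak relay a separate link, on which it could move information from its weak direction to its strong ones. In the long-term model with $N=M$, a logarithmic factor remains between the two bounds.

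\section{Conclusion}

In a parallel MIMO relay network, the best AF rate lies $\Theta\big((KP_r)^{-d/(d+1)}\big)$ below the uplink cut-set bound, and a scheme with local CSI attains this order. A converse for arbitrary relay maps shows that this is also the order of the gap to capacity for single antenna terminals. Under an average relay power constraint, the gap to capacity is $\Theta(1/(KP_r))$ whenever the relays have more antennas than the terminals. For all $N\ge M$, the cut-set bound is approached exactly when the total relay power grows without bound.

\section*{Appendix A}
\subsection*{Proof of Lemma \ref{lem:tail}}

Apply (\ref{eq:w1}) to $\bG_k$. Each $\xi_i$ has density $y^{d-1}e^{-y}/(d-1)!$, and
\[
\frac1{\xi_1}\le\frac1{\lambda_k}\le\sum_{i=1}^M\frac1{\xi_i}.
\]
If $\lambda_k\le\epsilon$, then $\xi_i\le M\epsilon$ for some $i$. The union bound gives $\Pb[\lambda_k\le\epsilon]\le M(M\epsilon)^d/d!$.

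For the second claim, $\xi_1\le\epsilon$ implies $\lambda_k\le\epsilon$, and $\Pb[\xi_1\le\epsilon]\ge\epsilon^d/(e\,d!)$ for $\epsilon\le1$. The variable $\|\bG_k\|^2-\xi_1$ depends only on the other rows and on the projection of the first row onto their span. It is therefore independent of $\xi_1$. Its mean is at most $MN$, so it is at most $2MN$ with probability at least $1/2$. On the intersection of these two events, $\|\bG_k\|^2\le3MN$. \hfill$\blacksquare$

\section*{Appendix B}
\subsection*{Proof of Lemma \ref{lem:cut}}

Since $\bPsi\succeq0$, we have $\tr(\bQ\bPsi)\le P\lambda_{\max}(\bPsi)$ and $p\tr\bPsi\ge P\lambda_{\min}(\bPsi)$. This gives the first inequality in (\ref{eq:eta}). The second follows because $\bQ\mapsto\log\det(\bI+\bW\bQ)$ is concave, with gradient $\bPsi$ at $p\bI$. As $p\bI$ is feasible,
\begin{equation}\label{eq:c0}
C_0\le C_u\le C_0+\tfrac12\E\eta .
\end{equation}

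Let $a=1/(KN+1/p)$. Then $\bOm-a\bI=a\bOm(KN\bI-\bW)$ and $\|\bOm\|_2\le\tr\bW^{-1}$. Hence
\[
\eta\le2Pp^{-2}\|\bOm-a\bI\|_2\le\frac cK\,\tr(\bW^{-1})\,\|\bW-KN\bI\| .
\]
By (\ref{eq:w1}) with $l=KN$,
\[
\E(\tr\bW^{-1})^2\le\frac{M^2}{(KN-M)(KN-M-1)} .
\]
Also, $\E\|\bW-KN\bI\|^2=M^2KN$. The Cauchy--Schwarz inequality now gives $\E\eta=O(K^{-3/2})$.

Finally,
\[
0\le\log\det(\bI+p\bW)-\log\det(p\bW)\le p^{-1}\tr\bW^{-1},
\]
and the right side has mean $O(1/K)$. Together with (\ref{eq:c0}) and (\ref{eq:w2}), this proves (\ref{eq:cu}). \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{schein} B. Schein and R. Gallager, ``The Gaussian parallel relay network,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2000.

\bibitem{gastpar} M. Gastpar and M. Vetterli, ``On the capacity of large Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.

\bibitem{bnop} H. B\"olcskei, R. U. Nabar, \"O. Oyman, and A. J. Paulraj, ``Capacity scaling laws in MIMO relay networks,'' \emph{IEEE Trans. Wireless Commun.}, vol. 5, 2006.

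\bibitem{obk} S. Oveis Gharan, A. Bayesteh, and A. K. Khandani, ``Asymptotic analysis of amplify and forward relaying in a parallel MIMO relay network,'' arXiv:cs/0703151, 2007.

\bibitem{niesen} U. Niesen and S. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

\bibitem{agnihotri} S. Agnihotri, S. Jaggi, and M. Chen, ``Amplify-and-forward in wireless relay networks,'' arXiv:1105.2760, 2011.

\bibitem{aircomp} W. Liu, X. Zang, Y. Li, and B. Vucetic, ``Over-the-air computation systems: Optimization, analysis and scaling laws,'' arXiv:1909.00329, 2019.

\bibitem{wbo} X. Wu, L. P. Barnes, and A. \"Ozg\"ur, ``\,`The capacity of the relay channel': Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.

\bibitem{liuozgur} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303, 2018.

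\bibitem{bwo} Y. Bai, X. Wu, and A. \"Ozg\"ur, ``Information constrained optimal transport: From Talagrand, to Marton, to Cover,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023; arXiv:2008.10249.

\bibitem{egn} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139, 2021.

\bibitem{wops} X. Wu, A. \"Ozg\"ur, M. Peleg, and S. Shamai, ``New upper bounds on the capacity of primitive diamond relay channels,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2019.

\bibitem{gll} D. G\"und\"uz, Y. Liu, and Y. Liu, ``An improved upper bound on the capacity of the primitive diamond relay channel,'' arXiv:2610.12034, 2026.

\bibitem{wang} Z. Wang, W. Chen, F. Gao, and J. Li, ``Capacity performance of relay beamformings for MIMO multirelay networks with imperfect R--D CSI at relays,'' \emph{IEEE Trans. Veh. Technol.}, vol. 60, 2011.

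\bibitem{tulino} A. M. Tulino and S. Verd\'u, \emph{Random Matrix Theory and Wireless Communications}. Now Publishers, 2004.

\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\end{thebibliography}
\end{document}
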